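\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{A Lee--Yang theorem for a reaction diffusion model in non-equilibrium}
\author{Claude}
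\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider symmetric exclusion combined with weakly interacting spin flips, in any dimension. We prove that the generating polynomial of the stationary state does not vanish when all fugacities avoid a small disc in the left half-plane. The admissible interaction strength depends neither on the volume nor on the speed of the exclusion, and a dynamical version holds uniformly in time. It follows that the stationary state on $\Z^d$ is a Gibbs measure at every exclusion speed. Under diffusive scaling its pressure converges to an analytic function, and its cumulants of all orders are those predicted by macroscopic fluctuation theory. We also obtain deviation estimates with relative error $o(1)$, from the Gaussian scale up to the large deviation scale. The proof uses a class of polynomials that is invariant under both parts of the dynamics.
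\end{abstract}

\maketitle

\section{Introduction}

Deviations from a hydrodynamic limit are usually studied on three scales, Gaussian, moderate and large, with a separate argument for each; see \cite{KL,Zhao}. For a lattice gas in equilibrium, one property governs all three. If the zeros of the partition function stay away from the positive fugacities, uniformly in the volume, then the pressure is analytic \cite{LY}, and limit theorems with sharp errors follow \cite{LPRS,DJS}. A non-equilibrium stationary state (NESS) comes with no Hamiltonian, and it need not be a Gibbs measure at all \cite{FT}. Macroscopic fluctuation theory \cite{MFT} predicts that its pressure solves a Hamilton--Jacobi equation, and thereby predicts its cumulants of every order. Such detailed information is available for exactly solvable systems \cite{DLS}. The study of Lee--Yang zeros of stationary states has also relied on exact solutions \cite{BE}.

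A basic system without an exact solution is the reaction diffusion model of De Masi, Ferrari and Lebowitz \cite{DFL}, in which fast exclusion competes with spin flips. Its dynamical large deviations were studied in \cite{JLV,LT}, and its static large deviations in dimension one in \cite{FLT}. For weak interaction, Gon\c{c}alves, Jara, Marinho and Menezes \cite{GJMM} proved a central limit theorem for the NESS in dimensions $d\le 3$. In the same regime, Zhao \cite{Zhao} proved a moderate deviation principle for the process started from a product measure, on a range of scales that is optimal only for $d=1$, and left open the moderate deviations of the NESS. Occupation times are treated in \cite{Zhao26}, and critical fluctuations in \cite{DL,CLT}. These works give limit laws or logarithmic asymptotics. On the microscopic side, stationary measures are known to be Gibbs for small perturbations of independent dynamics \cite{LMS,MN}. In such expansions the exchanges would be part of the perturbation, so they do not reach the diffusive scaling, where the exchange rate diverges.

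Here we show that the weakly interacting model has the analytic structure of an equilibrium gas at high temperature, however fast the exclusion is. Theorem \ref{thm:LY} gives a zero-free region that is uniform in the volume, the exchange rate and the time. We deduce that the NESS is Gibbs (Theorem \ref{thm:gibbs}), that its pressure has an analytic limit solving the Hamilton--Jacobi equation (Theorem \ref{thm:pressure}), and that deviation probabilities have sharp asymptotics (Corollary \ref{cor:cramer} and Theorem \ref{thm:sharp}). To our knowledge, no zero-free region or Gibbs property uniform in the exchange rate was known for this model. The moderate deviations asked for in \cite{Zhao} come out as a by-product.

The exclusion is not treated as a perturbation. Borcea, Br\"and\'en and Liggett \cite{BBL}, see also \cite{Lig09}, discovered that symmetric exclusion preserves the absence of zeros in a product of equal half-planes or discs. Interacting flips do not in general preserve this property. We therefore ask for more, by letting any one variable range over a larger disc. The resulting class of polynomials is still exactly invariant under exchanges. It is also invariant under weakly interacting flips, by a maximum principle. Invariant complex cones as a source of analyticity go back to Rugh \cite{Rugh}, and the passage from zeros to local limit theorems follows \cite{LPRS}.

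As in \cite{GJMM,Zhao}, the interaction is assumed small. Remark \ref{rem:necessary} shows that stability of the hydrodynamic equation cannot replace this assumption for general rates. We do not know whether stability alone gives a zero-free neighborhood of the fugacity $1$.

Section \ref{sec:model} contains the definitions and the statements. The zero-free region is established in Section \ref{sec:zeros}. Sections \ref{sec:gibbs}, \ref{sec:pressure} and \ref{sec:sharp} treat the Gibbs property, the limiting pressure and the sharp deviations.

\subsection{Notation}
We write $\T_N^d=\Z^d/N\Z^d$, $x\sim y$ for nearest neighbors, and $\tau_x$ for translations. The Bernoulli product measure of density $\rho$ is $\nu_\rho$, and $\chi(\rho)=\rho(1-\rho)$. The $k$-th cumulant is $\cum_k$, and $\D$ is the \emph{closed} unit disc of $\C$. A polynomial is multi-affine if it has degree at most one in each variable. We set $g_1(n)=n$, $g_2(n)=\log n$, and $g_d(n)=1$ for $d\ge3$.

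\section{Model and results}\label{sec:model}

Fix $d\ge 1$, $a,b>0$ and an integer $r\ge1$. Let $Q=\{-r,\dots,r\}^d$ and $M=|Q|$. For $N\ge 2r+1$ and $\kappa\ge0$, the process $\eta(t)\in\{0,1\}^{\T_N^d}$ has generator $L=\kappa L^{\rm ex}+L^{\rm r}$, where
\[
L^{\rm ex}g(\eta)=\sum_x\sum_{i=1}^d\big[g(\eta^{x,x+e_i})-g(\eta)\big],\qquad
L^{\rm r}g(\eta)=\sum_x c_x(\eta)\big[g(\eta^x)-g(\eta)\big].
\]
Here $\eta^{x,y}$ is $\eta$ with the coordinates $x$ and $y$ exchanged, and $\eta^x$ is $\eta$ with the coordinate $x$ flipped. The flip rates are
\[
c_x(\eta)=a(1-\eta_x)+b\eta_x+\lambda\,\tilde c(\tau_x\eta),
\]
where $\tilde c$ is any function of the coordinates in $Q$ with $|\tilde c|\le1$. The model of \cite{GJMM,Zhao} corresponds to
\begin{equation}\label{eq:example}
\tilde c(\eta)=\frac{1-\eta_0}{2d}\sum_{y\sim0}\eta_y .
\end{equation}
We assume throughout that $|\lambda|\le\min\{a,b\}/(8M)$. The process is then irreducible, and we denote its invariant measure by $\mu_{N,\kappa}$. The diffusive scaling is $N=n$, $\kappa=n^2$, and we write $\mu_n=\mu_{n,n^2}$. Put
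\[
B(\rho)=E_{\nu_\rho}[c_0(1-\eta_0)],\qquad D(\rho)=E_{\nu_\rho}[c_0\eta_0],\qquad F=B-D,\qquad G=B+D.
\]
Since $F'\le-(a+b)+2M|\lambda|<0$ and $F(0)>0>F(1)$, the function $F$ has a unique zero $\rho_*\in(0,1)$.

For $T\ge0$, a function $H:\T_N^d\to\C$ and a continuous function $U:[0,T]\times\T_N^d\to\C$, define
\begin{equation}\label{eq:X}
X=\sum_xH(x)\eta_x(T)+\int_0^T\sum_xU_t(x)\eta_x(t)\,dt .
\end{equation}
The following theorem is the basis of the paper.

\begin{theorem}\label{thm:LY}
Let $0<\varepsilon\le b/(2a)$. There exist $\lambda_c,h_c>0$, depending only on $a,b,M,\varepsilon$, such that the following holds for $|\lambda|\le\lambda_c$ and all $N$ and $\kappa$.
\begin{enumerate}[(i)]
\item If $w_x\in\C$ and $|w_x+b/a|\ge\varepsilon$ for every $x$, then
\[
E_{\mu_{N,\kappa}}\Big[\prod_x w_x^{\eta_x}\Big]\ne0 .
\]
\item Start the process from any configuration, or from $\mu_{N,\kappa}$. If $\|H\|_\infty,\|U\|_\infty\le h_c$, then $\E[e^X]\neq0$, for every $T\ge 0$.
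\end{enumerate}
\end{theorem}

For $\lambda=0$, the polynomial in (i) vanishes exactly when some $w_x$ equals $-b/a$. Thus the interaction moves the zeros by less than $\varepsilon$, whatever the values of $N$ and $\kappa$. In the remaining statements, $\lambda_c$ and $h_c$ are the constants for $\varepsilon=b/(2a)$, and $|\lambda|\le\lambda_c$.

\begin{corollary}\label{cor:cramer}
Start the process as in Theorem \ref{thm:LY}(ii). Let $H,U$ be real and bounded by $1$, and let $\mathcal N=\sum_x|H(x)|+\int_0^T\sum_x|U_t(x)|\,dt$. Then
\begin{equation}\label{eq:cumulants}
|\cum_k(X)|\le 2\,k!\,h_c^{1-k}\,\mathcal N,\qquad k\ge1.
\end{equation}
Suppose also that $\Var X\ge\delta\mathcal N$ with $\delta>0$, and let $\xi$ be a standard Gaussian variable. There are $c,C>0$, depending only on $\delta$ and $h_c$, such that for $\mathcal N\ge C$ and $0\le u\le c\sqrt{\mathcal N}$,
\begin{equation}\label{eq:cramer}
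\bigg|\log\frac{\P\big(X-\E X\ge u\sqrt{\Var X}\big)}{\P(\xi\ge u)}\bigg|\le C\,\frac{1+u^3}{\sqrt{\mathcal N}} .
\end{equation}
\end{corollary}

We turn to the infinite lattice. A probability measure on $\{0,1\}^{\Z^d}$ is called \emph{Gibbs} if, for each $x$, the conditional probability of $\{\eta_x=1\}$ given the other coordinates has a version that is continuous for the product topology and takes values in $(0,1)$. By Kozlov's theorem \cite{Koz}, this amounts to the DLR equations for an absolutely summable potential.

\begin{theorem}\label{thm:gibbs}
For every $\kappa\ge0$, the process on $\Z^d$ has a unique invariant measure, and this measure is Gibbs.
\end{theorem}

Next we consider the diffusive scaling. Let $\mathcal O$ be the set of continuous $H:\T^d\to\C$ with $\|\Im H\|_\infty<\pi/2$. By Theorem \ref{thm:LY}(i), the pressure
\[
\Lambda_n(H)=\frac1{n^d}\log E_{\mu_n}\Big[\exp\sum_xH(\tfrac xn)\eta_x\Big],\qquad \Lambda_n(0)=0,
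\]
is a well defined holomorphic function on the convex set $\mathcal O$.

\begin{theorem}\label{thm:pressure}
On $\mathcal O$, the functions $\Lambda_n$ and all their directional derivatives converge to those of a holomorphic function $\Lambda$. Its derivative is $\Lambda'(H)J=\int\rho_HJ\,du$, with $\rho_H$ bounded in $L^\infty(\T^d)$ uniformly in $H$. For every smooth real $H$,
\begin{equation}\label{eq:HJ}
\int_{\T^d}\Big\{\rho_H\Delta H+\chi(\rho_H)|\nabla H|^2+B(\rho_H)(e^{H}-1)+D(\rho_H)(e^{-H}-1)\Big\}\,du=0 .
\end{equation}
These properties, together with $\Lambda(0)=0$ and $\rho_0\equiv\rho_*$, determine $\Lambda$.
\end{theorem}

In particular, $n^{-d}\cum_k\big(\sum_xH(x/n)\eta_x\big)$ converges for every $k$. The limits are computed recursively in \eqref{eq:recursion}. For $k=2$ and smooth real $H$, the limit is
\begin{equation}\label{eq:variance}
\sigma^2(H)=\int_0^\infty\Big\{2\chi(\rho_*)\|\nabla P_sH\|_{L^2}^2+G(\rho_*)\|P_sH\|_{L^2}^2\Big\}\,ds,\qquad P_s=e^{s(\Delta+F'(\rho_*))}.
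\end{equation}
Hence \eqref{eq:cramer} applies to the NESS, with $T=0$ and $\mathcal N$ of order $n^d$. It shows that $a_n^{-1}\sum_xH(x/n)(\eta_x-E_{\mu_n}[\eta_x])$ satisfies the moderate deviation principle with speed $a_n^2/n^d$ and rate function $u^2/(2\sigma^2(H))$, for smooth $H\neq0$, every $d$ and all $n^{d/2}\ll a_n\ll n^d$.

The last result goes beyond logarithmic asymptotics at the large deviation scale. Write $\eta(A)=\sum_{x\in A}\eta_x$. For the rates \eqref{eq:example} we have $B(\rho)=(a+\lambda\rho)(1-\rho)$ and $D(\rho)=b\rho$, and we set
\[
I(\theta)=\int_{\rho_*}^\theta\log\frac{D(s)}{B(s)}\,ds,\qquad 0<\theta<1.
\]

\begin{theorem}\label{thm:sharp}
Fix $\delta\in(0,1/2)$.
\begin{enumerate}[(i)]
\item Let $A\subset\T_N^d$ be nonempty, and let $k$ be an integer with $k/|A|\in[\delta,1-\delta]$. Put $K(h)=\log E_{\mu_{N,\kappa}}[e^{h\eta(A)}]$, and let $h\in\R$ solve $K'(h)=k$. Then
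\[
\mu_{N,\kappa}\big(\eta(A)=k\big)=\frac{e^{K(h)-hk}}{\sqrt{2\pi K''(h)}}\Big(1+O\big(|A|^{-1}\big)\Big),
\]
where the implied constant depends only on $a,b,\delta$.
\item For the rates \eqref{eq:example}, the following holds uniformly in $\theta=k/n^d\in[\delta,1-\delta]$. If $d\ge2$, then
\[
\log\mu_n\big(\eta(\T_n^d)=k\big)=-n^dI(\theta)+O\big(n^{d-2}g_d(n)\big).
\]
If $d=1$, then
\[
\mu_n\big(\eta(\T_n)=k\big)=\big(1+o(1)\big)\sqrt{\frac{I''(\theta)}{2\pi n}}\,\exp\Big\{-nI(\theta)-\lambda\int_{\rho_*}^\theta\frac{\gamma_s(0)}{B(s)}\,ds\Big\}.
\]
Here $\gamma_s$ is the even continuous function on $\T$ for which, at the constant field $h=I'(s)$,
\begin{equation}\label{eq:kernel}
\Lambda''(h)[J,J]=\chi(s)\int J^2\,du+\iint\gamma_s(u-v)J(u)J(v)\,du\,dv .
\end{equation}
\end{enumerate}
\end{theorem}

\section{The zero-free region}\label{sec:zeros}

Subsection \ref{subsec:class} introduces a class of polynomials, states two invariance properties, and derives Theorem \ref{thm:LY} and Corollary \ref{cor:cramer} from them. The two properties are proved in Subsections \ref{subsec:exclusion} and \ref{subsec:glauber}.

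\subsection{An invariant class of polynomials}\label{subsec:class}
Let $V=\T_N^d$. A multi-affine polynomial $f$ in the variables $(z_x)_{x\in V}$ can be written as $f=f^x+z_x\partial_xf$, where $f^x$ is obtained by setting $z_x=0$. Let $\mathcal P$ be the closed set of multi-affine polynomials such that
\begin{equation}\label{eq:class}
|\partial_xf(z)|\le\tfrac12|f^x(z)|\qquad\text{for all }x\in V,\ z\in\D^V .
\end{equation}
Let $\mathcal P^\circ$ be the set where all these inequalities are strict. Equivalently, $f\in\mathcal P^\circ$ if $f(z)\ne0$ whenever one coordinate of $z$ lies in $2\D$ and all the others lie in $\D$.

If $f\in\mathcal P$, then $\frac12|f^x|\le|f|\le\frac32|f^x|$ on $\D^V$. Therefore
\begin{equation}\label{eq:ratio}
|f(z')|\le3^m|f(z)|\qquad\text{if $z,z'\in\D^V$ differ in at most $m$ coordinates.}
\end{equation}
So a nonzero $f\in\mathcal P$ has no zero in $\D^V$, and $z\mapsto f(sz)$ belongs to $\mathcal P^\circ$ for $0<s<1$. By continuity, a linear map that preserves $\mathcal P^\circ$ also preserves $\mathcal P$.

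Let $\mathsf s_{xy}$ be the operator that exchanges the variables $z_x$ and $z_y$.

\begin{proposition}\label{prop:exclusion}
For $x\ne y$ and $t\ge0$, the operator $e^{t(\mathsf s_{xy}-1)}$ preserves $\mathcal P$.
\end{proposition}

For $S\subset V$, let $\mathcal E_S=\sum_{y\in S}z_y\partial_y$. We give the space of multi-affine polynomials in $z_S$ the supremum norm $\|\cdot\|$ over $\D^S$. A linear operator on this space acts on polynomials in $z_V$ by treating the other variables as parameters.

\begin{proposition}\label{prop:glauber}
Let $|S|=M$, and let $\mathcal A$ be a linear operator on the multi-affine polynomials in $z_S$ with $\|\mathcal A\|\le\frac1{10}18^{-M}$. Then $e^{t(\mathcal A-\mathcal E_S)}$ preserves $\mathcal P$ for all $t\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
Let $p=a/(a+b)$ and fix $R>0$. Define
\[
\mathfrak e_z(\eta)=\prod_x\big(1+Rz_x(\eta_x-p)\big),\qquad
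f_t(z)=\E\Big[e^{\int_0^t\sum_xU_s(x)\eta_x(s)\,ds}\,\mathfrak e_z(\eta(t))\Big].
\]
For each $S$, the products $\prod_{x\in S'}(\eta_x-p)$, $S'\subset S$, form a basis of the functions of $\eta_S$. Hence a linear operator in the variables $\eta_S$ acts on $\mathfrak e_z(\eta)$ as a linear operator in the variables $z_S$. The exchange of $\eta_x$ and $\eta_y$ becomes $\mathsf s_{xy}$. The flips at rate $a(1-\eta_x)+b\eta_x$ map $\eta_x-p$ to $-(a+b)(\eta_x-p)$, so they become $-(a+b)z_x\partial_x$. Since $\sum_xz_x\partial_x=M^{-1}\sum_x\mathcal E_{x+Q}$, the Feynman--Kac formula gives
\begin{equation}\label{eq:evolution}
\partial_tf_t=\kappa\sum_{x}\sum_{i=1}^d(\mathsf s_{x,x+e_i}-1)f_t+\frac{a+b}{M}\sum_x\big(\mathcal A_{x,t}-\mathcal E_{x+Q}\big)f_t .
\end{equation}
Here $\mathcal A_{x,t}$ acts on $z_{x+Q}$. It accounts for the flips at rate $\lambda\tilde c(\tau_x\eta)$ and for multiplication by $U_t(x)\eta_x$. By finite dimensionality,
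\[
\|\mathcal A_{x,t}\|\le C(a,b,M,R)\,\big(|\lambda|+\|U\|_\infty\big).
\]
Suppose that the right-hand side is at most $\frac1{10}18^{-M}$. Approximate $U$ by functions that are piecewise constant in time, and apply Trotter's product formula to \eqref{eq:evolution}. Every factor preserves $\mathcal P$ by Propositions \ref{prop:exclusion} and \ref{prop:glauber}, and $\mathcal P$ is closed. The evolution is also linear and invertible. Thus
\begin{equation}\label{eq:invariance}
f_0\in\mathcal P\setminus\{0\}\quad\Longrightarrow\quad f_t\in\mathcal P\setminus\{0\}\ \text{ for all }t.
\end{equation}

Fugacities are related to the variables $z_x$ by the identity
\begin{equation}\label{eq:fugacity}
w^{\eta_x}=(1-p+pw)\big(1+Z(w)(\eta_x-p)\big),\qquad Z(w)=\frac{w-1}{1-p+pw}.
\end{equation}
The pole of $Z$ is $-b/a$. To prove (i), take $U=0$ and
\begin{equation}\label{eq:R}
R=2\sup\big\{|Z(w)|:\ |w+b/a|\ge\varepsilon\big\}\ \ge\ \frac{2}{\min\{p,1-p\}} .
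\end{equation}
The inequality comes from $w=0$ and $w\to\infty$. Start the process from $\nu_p$, so that $f_0=1$, and let $t\to\infty$ in \eqref{eq:invariance}. If $|\lambda|$ is small enough, we obtain
\begin{equation}\label{eq:stationary}
f(z):=E_{\mu_{N,\kappa}}[\mathfrak e_z]\in\mathcal P,\qquad f(0)=1.
\end{equation}
So $f$ has no zero in $\D^V$, and (i) follows from \eqref{eq:fugacity}.

To prove (ii), take $R=1/4$. For a deterministic initial configuration, $|\partial_xf_0/f_0^x|\le1/4$. For the stationary start, $f_0$ is the polynomial in \eqref{eq:stationary} with its variables multiplied by a number smaller than one. In both cases $f_0\in\mathcal P\setminus\{0\}$. Decrease $\lambda_c$ and choose $h_c$ so that \eqref{eq:invariance} applies, and so that $|Z(e^h)|\le1/4$ for complex $|h|\le h_c$. By \eqref{eq:fugacity}, $\E[e^X]$ is then a nonzero multiple of a value of $f_T$ on $\D^V$.
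\end{proof}

The proof does not use the geometry of the exchanges. Any collection of nonnegative exchange rates between pairs of sites would do.

\begin{proof}[Proof of Corollary \ref{cor:cramer}]
The function $\zeta\mapsto\log\E[e^{\zeta X}]$ is holomorphic for $|\zeta|\le h_c$ and vanishes at $0$. Its real part is at most $h_c\mathcal N$. By Carath\'eodory's inequality, its $k$-th Taylor coefficient has modulus at most $2h_c^{1-k}\mathcal N$. This is \eqref{eq:cumulants}.

If $\Var X\ge\delta\mathcal N$, then $Y=(X-\E X)/\sqrt{\Var X}$ satisfies $|\cum_k(Y)|\le k!\,\Theta^{2-k}$ for $k\ge3$, with $\Theta=c(\delta,h_c)\sqrt{\mathcal N}$. We now use the lemma of Rudzkis, Saulis and Statulevi\v{c}ius, see \cite[Lemma 2.3]{SS} and \cite{DJS}. For a standardized variable with these cumulant bounds, it gives universal $c,C>0$ such that
\[
\big|\log\big(\P(Y\ge u)/\P(\xi\ge u)\big)\big|\le C(1+u^3)/\Theta
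\]
whenever $\Theta\ge C$ and $0\le u\le c\Theta$. This is \eqref{eq:cramer}.
\end{proof}

\subsection{The exclusion part}\label{subsec:exclusion}
For $\varrho=1$, the next lemma is the disc version of the partial symmetrization theorem of \cite{BBL}. We need it for two different radii as well.

\begin{lemma}\label{lem:cross}
Let $\varrho\ge1$, and let $g(u,v)$ be a multi-affine polynomial with no zero in $(\varrho\D\times\D)\cup(\D\times\varrho\D)$. For $\alpha\in[0,1]$, the polynomial $g_\alpha(u,v)=\alpha g(u,v)+(1-\alpha)g(v,u)$ has no zero in this set either.
\end{lemma}

\begin{proof}
Write $g=k_0+k_1u+k_2v+k_3uv$ and fix $v\in\D$. Then $g(u,v)=P+uW$ and $g(v,u)=P'+uW'$, where
\[
P=k_0+k_2v,\qquad W=k_1+k_3v,\qquad P'=k_0+k_1v,\qquad W'=k_2+k_3v .
\]
By hypothesis, $|P|>\varrho|W|$ and $|P'|>\varrho|W'|$. Put $P_\alpha=\alpha P+(1-\alpha)P'$ and $W_\alpha=\alpha W+(1-\alpha)W'$. Expanding the squares gives
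\begin{align*}
|P_\alpha|^2-\varrho^2|W_\alpha|^2={}&\alpha\big(|P|^2-\varrho^2|W|^2\big)+(1-\alpha)\big(|P'|^2-\varrho^2|W'|^2\big)\\
&+\alpha(1-\alpha)\big(\varrho^2|W-W'|^2-|P-P'|^2\big).
\end{align*}
The last bracket equals $(\varrho^2-|v|^2)|k_1-k_2|^2\ge0$. Hence $|P_\alpha|>\varrho|W_\alpha|$, and $g_\alpha$ has no zero in $\varrho\D\times\D$. The set $\D\times\varrho\D$ is covered by the identity $g_\alpha(u,v)=g_{1-\alpha}(v,u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exclusion}]
We have $e^{t(\mathsf s_{xy}-1)}=\alpha+(1-\alpha)\mathsf s_{xy}$ with $\alpha=(1+e^{-2t})/2$. Let $f\in\mathcal P^\circ$, and freeze the variables other than $z_x$ and $z_y$. If all frozen values lie in $\D$, apply Lemma \ref{lem:cross} with $\varrho=2$. If one of them lies in $2\D$ and the others lie in $\D$, apply it with $\varrho=1$. These two cases show that $\alpha f+(1-\alpha)\mathsf s_{xy}f\in\mathcal P^\circ$.
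\end{proof}

\subsection{The Glauber part}\label{subsec:glauber}
We use two classical inequalities of Harnack and Carath\'eodory. If $\psi$ is holomorphic on the unit disc with $\Re\psi\ge0$, and $\beta=\Re\psi(0)$, then for $|w|<1$,
\begin{equation}\label{eq:harnack}
\Re\psi(w)\ge\frac{1-|w|}{1+|w|}\,\beta,\qquad |\psi(w)-\psi(0)|\le\frac{2|w|}{1-|w|}\,\beta .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:glauber}]
Write $\mathcal E=\mathcal E_S$. Let $f_0\in\mathcal P^\circ$ and $f_t=e^{t(\mathcal A-\mathcal E)}f_0$. Suppose that there is a first time $t>0$ at which $f=f_t$ is not in $\mathcal P^\circ$. Then $f\in\mathcal P\setminus\{0\}$, so $f$ has no zero in $\D^V$. Moreover, equality holds in \eqref{eq:class} for some site $x$ and some point $\zeta\in\D^V$. Put
\[
P=f^x,\qquad W=\partial_xf,\qquad \phi=W/P,\qquad \omega=\phi(\zeta),
\]
so that $|\omega|=1/2$. A dot denotes the time derivative at time $t$. At earlier times $|\phi(\zeta)|<1/2$, and therefore
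\begin{equation}\label{eq:outward}
\Re\frac{\dot\phi(\zeta)}{\omega}\ge0,\qquad\text{where}\qquad \frac{\dot\phi(\zeta)}{\omega}=\frac{\dot W-\omega\dot P}{\omega P}(\zeta).
\end{equation}
We show that this is impossible.

Freeze the variables outside $S$ at their values in $\zeta$, and regard all functions as functions of $z_S$. Define
\[
\psi=1-\phi/\omega,\qquad g=W-\omega P=-\omega P\psi,\qquad \beta=\Re\psi(0).
\]
Then $\Re\psi\ge0$ on $\D^S$ and $\psi(\zeta)=0$. The first inequality in \eqref{eq:harnack} gives $\Re\psi(s\zeta)\ge\beta(1-s)/(1+s)$ for $0<s<1$. Divide by $1-s$ and let $s\uparrow1$. We find
\begin{equation}\label{eq:radial}
\Re\frac{-\mathcal Eg}{\omega P}(\zeta)=\Re\,\mathcal E\psi(\zeta)\le-\frac\beta2\le 0 .
\end{equation}

\emph{Case 1: $x\in S$.} Since $\mathcal Ef=\mathcal EP+z_x(W+\mathcal EW)$, we have
\[
\dot W-\omega\dot P=-W-\mathcal Eg+\big[\partial_x\mathcal Af-\omega(\mathcal Af)^x\big].
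\]
The bracket has modulus at most $\frac32\|\mathcal A\|\|f\|$, and $\|f\|\le3^M|P(\zeta)|$ by \eqref{eq:ratio}. Together with \eqref{eq:radial}, this gives
\[
\Re\big(\dot\phi(\zeta)/\omega\big)\le-1+3^{M+1}\|\mathcal A\|<0,
\]
which contradicts \eqref{eq:outward}.

\emph{Case 2: $x\notin S$.} Now $\dot W-\omega\dot P=(\mathcal A-\mathcal E)g$. The point is that the whole polynomial $g$ is controlled by $\beta$. Consider
\[
q=P\psi-\psi(0)P=P-W/\omega-\psi(0)P,
\]
which is a polynomial of degree at most $M$ in $z_S$. The second inequality in \eqref{eq:harnack}, applied to $w\mapsto\psi(wz)$, gives $|q|\le2\beta\|P\|$ on $\frac12\D^S$. A polynomial of degree at most $M$ in one variable has supremum on $\D$ at most $2^M$ times its supremum on $\frac12\D$. Applying this to $w\mapsto q(wz)$, we get $\|q\|\le2^{M+1}\beta\|P\|$.

By \eqref{eq:ratio}, $\|P\|\le3^M|P(\zeta)|$. Since $q(\zeta)=-\psi(0)P(\zeta)$, it follows that $|\psi(0)|\le2\cdot6^M\beta$. Consequently,
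\begin{equation}\label{eq:control}
\|P\psi\|\le\|q\|+|\psi(0)|\,\|P\|\le4\cdot18^M\beta\,|P(\zeta)| .
\end{equation}
From \eqref{eq:radial} and \eqref{eq:control},
\[
\Re\big(\dot\phi(\zeta)/\omega\big)\le\Big(-\frac12+4\cdot18^M\|\mathcal A\|\Big)\beta\le-\frac\beta{10}.
\]
If $\beta>0$, this contradicts \eqref{eq:outward}. If $\beta=0$, then $g=0$ by \eqref{eq:control}. But $g=e^{t(\mathcal A-\mathcal E)}(\partial_xf_0-\omega f_0^x)$, so $\partial_xf_0(\zeta)=\omega f_0^x(\zeta)$. This contradicts $f_0\in\mathcal P^\circ$.
\end{proof}

\section{The Gibbs property}\label{sec:gibbs}

In this section $\kappa$ is fixed, and constants may depend on it. Subsection \ref{subsec:decay} shows that the cumulants of each fixed order are summable. In Subsection \ref{subsec:gibbsproof}, the bound \eqref{eq:stationary} is used to sum over the order.

\subsection{Decay of correlations}\label{subsec:decay}
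We use the backward exploration of the graphical construction, as in \cite{DFL}. The flips at $x$ can be realized by three independent Poisson clocks. At rate $a-|\lambda|$, set $\eta_x=1$. At rate $b-|\lambda|$, set $\eta_x=0$. At rate $2|\lambda|$, inspect the sites of $x+Q$ and flip $\eta_x$ with probability $(|\lambda|+\lambda\tilde c(\tau_x\eta))/(2|\lambda|)$. Each bond carries an exchange clock of rate $\kappa$.

Trace backward in time the set of sites whose values are needed to determine $\eta_0(0)$. Each member moves as a simple random walk. It is removed at rate $a+b-2|\lambda|$, and at rate $2|\lambda|$ it adds at most $M-1$ sites within distance $r$. Since $2M|\lambda|<a+b$, the expected size of the set decays exponentially. Moreover, for small $\vartheta>0$ and each $i$, the sums of $e^{\pm\vartheta y_i}$ over its members $y$ are supermartingales. So the exploration terminates almost surely, and it reaches distance $\ell$ with probability at most $2de^{-\vartheta\ell}$.

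It follows that the process on $\Z^d$ has a unique invariant measure $\mu$, that $\mu$ is translation invariant, and that $\mu_{N,\kappa}\to\mu$ locally as $N\to\infty$. It also follows that the expectation of a product of $j$ occupation variables factorizes, up to an error $C_je^{-c\ell}$, when the sites form two groups at distance $\ell$. Any $j+1$ points of diameter $\ell$ split into two groups at distance at least $\ell/j$. Their joint cumulant is therefore at most $C_je^{-c\ell/j}$ in modulus, and
\begin{equation}\label{eq:summable}
\sum_{x_1,\dots,x_j\in\Z^d}\big|\cum(\eta_0,\eta_{x_1},\dots,\eta_{x_j})\big|<\infty\qquad\text{for every }j\ge1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:gibbs}}\label{subsec:gibbsproof}
Take $R$ as in \eqref{eq:R}. For finitely supported $z\in\D^{\Z^d\setminus\{0\}}$, let
\[
\phi(z)=R\,\frac{E_\mu[(\eta_0-p)\,\mathfrak e_z]}{E_\mu[\mathfrak e_z]} .
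\]
Letting $N\to\infty$ in \eqref{eq:stationary} and \eqref{eq:ratio}, we see that the denominator does not vanish and that $|\phi|\le1/2$. Expand $\phi=\sum_{k\ge0}\phi_k$ in homogeneous polynomials. Cauchy's inequality gives
\begin{equation}\label{eq:homogeneous}
|\phi_k(z)|\le\tfrac12\|z\|_\infty^k .
\end{equation}

For small $z$, the function $\mathfrak e_z$ is proportional to $\exp\sum_xH(x)\eta_x$, where $H(x)=\log\frac{1+R(1-p)z_x}{1-Rpz_x}$. Hence
\[
p+\frac{\phi(z)}R=\sum_{j\ge0}\frac1{j!}\sum_{x_1,\dots,x_j}\cum(\eta_0,\eta_{x_1},\dots,\eta_{x_j})\,H(x_1)\cdots H(x_j).
\]
Each $H(x)$ is a power series in $z_x$ without constant term, so only the terms $j\le k$ contribute to $\phi_k$. By \eqref{eq:summable}, the coefficients of $\phi_k$ are absolutely summable. Thus $\phi_k$ extends to a function on $\frac12\D^{\Z^d\setminus\{0\}}$ that is continuous for the product topology. By \eqref{eq:homogeneous}, the series $\sum_k\phi_k$ converges uniformly on this set, so $\phi$ has a continuous extension too.

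For a configuration $\xi$, let $z^\xi_x=(\xi_x-p)/(R\chi(p))$. Then $|z^\xi_x|\le1/2$ by \eqref{eq:R}. If $S\subset\Z^d\setminus\{0\}$ is finite and $z=z^\xi\mathbf 1_S$, then $\mathfrak e_z(\eta)=\mathbf 1\{\eta_S=\xi_S\}/\nu_p(\eta_S=\xi_S)$. Therefore
\[
\mu(\eta_0=1\mid\eta_S=\xi_S)=p+R^{-1}\phi(z^\xi\mathbf 1_S)\ \longrightarrow\ p+R^{-1}\phi(z^\xi)\qquad\text{as }S\uparrow\Z^d\setminus\{0\}.
\]
By martingale convergence, the limit is a version of the conditional probability given all other coordinates. It is continuous in $\xi$, and it lies within $1/(2R)\le\min\{p,1-p\}/4$ of $p$. This proves the theorem. \qed

\section{The limiting pressure}\label{sec:pressure}

Subsection \ref{subsec:correlations} converts the absence of zeros into correlation bounds under an arbitrary external field. Subsection \ref{subsec:HJ} uses them to derive \eqref{eq:HJ} for every limit point of $\Lambda_n$. Uniqueness is shown in Subsection \ref{subsec:unique}.

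\subsection{Correlation estimates}\label{subsec:correlations}
For $H:\T_N^d\to\C$ with $\|\Im H\|_\infty\le\pi/2$, write
\[
\<\Phi\>_H=\frac{E_{\mu_{N,\kappa}}\big[\Phi\,e^{\sum_xH(x)\eta_x}\big]}{E_{\mu_{N,\kappa}}\big[e^{\sum_xH(x)\eta_x}\big]},\qquad \<\Phi;\Psi\>_H=\<\Phi\Psi\>_H-\<\Phi\>_H\<\Psi\>_H .
\]
For a set $S$ of variables, $\partial_S$ denotes the product of the first derivatives in these variables.

\begin{lemma}\label{lem:polydisc}
Let $g$ be holomorphic near $\D^V$, with $|g|\le1$ on $\D^V$. If $S_1,S_2,\dots$ are disjoint subsets of $V$ of the same size $k\ge1$, then $\sum_j|\partial_{S_j}g(0)|\le1$.
\end{lemma}

\begin{proof}
The homogeneous part $g_k$ of degree $k$ is bounded by $1$ on $\D^V$. Fix angles $\theta_j$. Independently for each $j$, choose $(z_x)_{x\in S_j}$ uniformly among the families of unit complex numbers with product $e^{i\theta_j}$, and set the other coordinates to zero. A monomial has mean zero unless its exponents are constant on each $S_j$ and vanish elsewhere. So the mean of $g_k(z)$ is $\sum_je^{i\theta_j}\partial_{S_j}g(0)$. It remains to optimize over the angles.
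\end{proof}

\begin{lemma}\label{lem:correlations}
Let $\Phi$ depend on at most $m$ sites, let $\Psi_y$ depend on the sites of $y+Q$, and suppose that all these functions are bounded by $1$. There is $C=C(m,M)$ such that
\[
|\<\Phi\>_H|\le C\quad\text{if }\|\Im H\|_\infty\le\tfrac\pi2,\qquad\qquad \sum_y|\<\Phi;\Psi_y\>_H|\le C\quad\text{if }\|\Im H\|_\infty\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z(w)$ be the polynomial in Theorem \ref{thm:LY}(i), and suppose that $\Re w_y\ge0$ for all $y$. As a function of $w_x$, it is either a nonzero constant, or affine with a root $\zeta$ satisfying $|\zeta+b/a|<b/(2a)$. Replacing $w_x$ by $0$ therefore multiplies $\mathcal Z$ by a factor of modulus at most $3$. Doing this for each $x\in S$ gives $|\<\prod_{x\in S}(1-\eta_x)\>_H|\le3^{|S|}$. The first bound follows by expanding $\Phi$ in such products.

For the second bound, expand $\Psi_y$ in the monomials $\eta^{y+S}=\prod_{x\in y+S}\eta_x$, $S\subset Q$. The coefficients are bounded. By Leibniz's rule,
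\[
\<\Phi;\eta^{y+S}\>_H=\sum_{\emptyset\ne S'\subset S}\partial_{y+S'}\<\Phi\>_H\;\big\<\eta^{y+(S\setminus S')}\big\>_H,
\]
where the derivatives are taken in $H$. By the first bound, $H'\mapsto\<\Phi\>_{H+H'}$ is holomorphic and bounded on $\D^V$. The translates of $S'$ can be divided into at most $M^2$ families of disjoint sets. Apply Lemma \ref{lem:polydisc} to each family.
\end{proof}

\subsection{The Hamilton--Jacobi equation}\label{subsec:HJ}
From now on $N=n$ and $\kappa=n^2$, and a function $H$ on $\T^d$ is identified with $x\mapsto H(x/n)$. We have $\Lambda_n'(H)J=n^{-d}\sum_x\<\eta_x\>_HJ(x/n)$. By Lemma \ref{lem:correlations},
\[
|\Lambda_n(H)-\Lambda_n(H')|\le\frac C{n^d}\sum_x|H(\tfrac xn)-H'(\tfrac xn)|,\qquad H,H'\in\mathcal O.
\]
Since $\mathcal O$ is separable, every subsequence has a further subsequence along which $\Lambda_n$ converges pointwise on $\mathcal O$. We work along such a subsequence and call the limit $\Lambda$. By Vitali's theorem, $\Lambda$ is holomorphic and all directional derivatives converge. Also $|\Lambda'(H)J|\le C\|J\|_{L^1}$, so $\Lambda'(H)$ has a density $\rho_H$ with $\|\rho_H\|_\infty\le C$.

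Fix a smooth real $H$, and drop the subscript from $\<\cdot\>_H$. Let $\mathcal H=\sum_xH(x/n)\eta_x$. Let $L^H$ be the generator obtained by multiplying the rate of each jump $\eta\to\eta'$ by $e^{\mathcal H(\eta')-\mathcal H(\eta)}$, and let $\mathcal V=e^{-\mathcal H}Le^{\mathcal H}$. For any function $\Phi$, stationarity applied to $\Phi e^{\mathcal H}$ gives
\begin{equation}\label{eq:tilted}
\<L^H\Phi\>+\<\Phi\mathcal V\>=0 .
\end{equation}
In particular, $\<\mathcal V\>=0$. By Taylor's formula and a summation by parts, $\mathcal V=\sum_x\mathcal V_x$, where $\mathcal V_x$ depends on the sites of $x+Q$ and
\begin{equation}\label{eq:V}
\mathcal V_x=\eta_x\Delta H(\tfrac xn)+\frac12\sum_{i=1}^d(\eta_x-\eta_{x+e_i})^2\big(\partial_iH(\tfrac xn)\big)^2+c_x(\eta)\big(e^{(1-2\eta_x)H(x/n)}-1\big)+O(n^{-1}).
\end{equation}
For a local function $\Phi$, Lemma \ref{lem:correlations} gives $\<(\tau_x\Phi)\mathcal V\>=\sum_y\<\tau_x\Phi;\mathcal V_y\>=O(1)$. Hence
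\begin{equation}\label{eq:bounded}
\<L^H\tau_x\Phi\>=O(1),\qquad\text{uniformly in $x$ and $n$.}
\end{equation}
We draw two conclusions for the profile $\rho_n(x)=\<\eta_x\>$.

\emph{Local equilibrium.} For every local function $\Psi$,
\begin{equation}\label{eq:localeq}
\lim_{n\to\infty}\max_x\big|\<\tau_x\Psi\>-E_{\nu_{\rho_n(x)}}[\Psi]\big|=0 .
\end{equation}
Indeed, $L^H\tau_x\Phi=n^2L^{\rm ex}\tau_x\Phi+O(n)$, so \eqref{eq:bounded} yields $\<L^{\rm ex}\tau_x\Phi\>=O(n^{-1})$. Any local limit point of the measures $\<\cdot\>$, seen from arbitrary sites $x_n$, is therefore invariant for the symmetric simple exclusion process on $\Z^d$. Every such measure is a mixture of the $\nu_\rho$, see \cite[Section VIII.1]{Lig}. In a mixture, the covariance of two distinct sites equals the variance of the mixing law. These covariances are summable by Lemma \ref{lem:correlations}, so the mixture is trivial. Now \eqref{eq:localeq} follows by compactness.

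\emph{Strong convergence.} We have $L^H\eta_x=n^2\sum_{y\sim x}j_{xy}+O(1)$, where
\[
j_{xy}=(\eta_y-\eta_x)\,e^{(\eta_x-\eta_y)(H(y/n)-H(x/n))}=-j_{yx},\qquad \<j_{xy}\>=\rho_n(y)-\rho_n(x)+O(n^{-1}).
\]
Take $\tau_x\Phi=\eta_x$ in \eqref{eq:bounded}, multiply by $\rho_n(x)$ and sum by parts. After Young's inequality, we obtain
\[
n^{2-d}\sum_{x\sim y}\big(\rho_n(y)-\rho_n(x)\big)^2\le C .
\]
So the step functions on $\T^d$ associated with $\rho_n$ are relatively compact in $L^2$. They converge weakly to $\rho_H$, because $\Lambda_n'(H)J\to\Lambda'(H)J$ for continuous $J$. Hence they converge strongly.

Insert \eqref{eq:V} in the identity $n^{-d}\<\mathcal V\>=0$. By \eqref{eq:localeq} and the strong convergence, the limit of this identity is \eqref{eq:HJ}.

\subsection{Proof of Theorem \ref{thm:pressure}}\label{subsec:unique}
By translation invariance, $\rho_0$ is a constant in $[0,1]$. Take $H$ constant in \eqref{eq:HJ}, divide by it and let it tend to zero. This gives $F(\rho_0)=0$, that is, $\rho_0=\rho_*$. It remains to show that the stated properties determine $\Lambda$, since the whole sequence then converges.

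We use the order by order expansion of macroscopic fluctuation theory \cite{BJ,MFT}. Write $\Lambda=\sum_{k\ge1}\Lambda^{(k)}$ near $0$, with $\Lambda^{(k)}$ homogeneous of degree $k$. By Cauchy's inequalities, the series
\[
\rho_{tH}=\rho_*+\sum_{k\ge1}t^k\rho^{(k)}(H)
\]
converges in $L^\infty$ for small $t$, and $\rho^{(k-1)}(H)$ is the gradient of $\Lambda^{(k)}$ at $H$. Replace $H$ by $tH$ in \eqref{eq:HJ}. For $k\ge2$, the coefficient of $t^k$ gives
\[
\int_{\T^d}\rho^{(k-1)}(H)\,\big(\Delta+F'(\rho_*)\big)H\,du+\mathcal R_k(H)=0,
\]
where $\mathcal R_k(H)$ involves only $H$, $\rho_*$ and the $\rho^{(j)}(H)$ with $j\le k-2$. Applied to $P_sH$, this says that $\frac d{ds}\Lambda^{(k)}(P_sH)=-\mathcal R_k(P_sH)$. Since $F'(\rho_*)<0$, we have $P_sH\to0$ as $s\to\infty$. Thus
\begin{equation}\label{eq:recursion}
\Lambda^{(k)}(H)=\int_0^\infty\mathcal R_k(P_sH)\,ds .
\end{equation}
A continuous homogeneous polynomial is determined by its values at smooth real functions. By induction, all the $\Lambda^{(k)}$ are determined, and so is $\Lambda$ on the connected set $\mathcal O$. Finally,
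\[
\mathcal R_2(H)=\chi(\rho_*)\|\nabla H\|_{L^2}^2+\tfrac12G(\rho_*)\|H\|_{L^2}^2,
\]
which gives \eqref{eq:variance}. \qed

\begin{remark}\label{rem:necessary}
Subsections \ref{subsec:correlations} and \ref{subsec:HJ} use the conclusion of Theorem \ref{thm:LY}(i), but not the size of $\lambda$. For a constant field $h\neq0$, equation \eqref{eq:HJ} reads $e^h=D(\rho_h)/B(\rho_h)$, and $\rho_h$ is continuous and nondecreasing in $h$. So that conclusion can hold for all large $n$ only if $D/B$ is increasing. Adding the same polynomial to $B$ and $D$ leaves the hydrodynamic equation unchanged, but can destroy this monotonicity.
\end{remark}

\section{Sharp deviations}\label{sec:sharp}

The first part of Theorem \ref{thm:sharp} is proved in Subsection \ref{subsec:saddle} by factorizing the generating polynomial. The second part requires the speed of convergence of the pressure at constant fields, which is obtained in Subsection \ref{subsec:total}.

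\subsection{The saddle point formula}\label{subsec:saddle}
Let $m=|A|$. The polynomial $w\mapsto E_{\mu_{N,\kappa}}[w^{\eta(A)}]$ is real and has degree $m$. By Theorem \ref{thm:LY}(i), all its roots $\zeta$ satisfy $|\zeta+b/a|<b/(2a)$. It is therefore a constant times a product of factors
\[
w+|\zeta|\qquad\text{and}\qquad w^2+2|\Re\zeta|\,w+|\zeta|^2,
\]
whose coefficients lie in a fixed compact subset of $(0,\infty)$. Hence $\eta(A)$ has the law of a sum of between $m/2$ and $m$ independent variables. Each has range $\{0,1\}$ or $\{0,1,2\}$, and takes each value in its range with probability bounded below.

Tilting by $e^{h\eta(A)}$ preserves the independence. As $h\to\pm\infty$, the tilted mean of each summand tends uniformly to an endpoint of its range. So the solution of $K'(h)=k$ satisfies $|h|\le C(a,b,\delta)$, and the tilted probabilities are still bounded below. Let $\varphi$ be the characteristic function of $\eta(A)-k$ under the tilted law. Then $|\varphi(t)|\le e^{-cmt^2}$ on $[-\pi,\pi]$, and near $0$,
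\[
\log\varphi(t)=-\tfrac12K''(h)t^2-\tfrac i6K'''(h)t^3+O(mt^4),\qquad cm\le K''(h)\le Cm,\qquad |K'''(h)|\le Cm .
\]
By Fourier inversion,
\[
\mu_{N,\kappa}\big(\eta(A)=k\big)=\frac{e^{K(h)-hk}}{2\pi}\int_{-\pi}^\pi\varphi(t)\,dt .
\]
In Laplace's expansion of this integral, the term linear in $K'''(h)$ is odd and integrates to zero. The integral thus equals $\sqrt{2\pi/K''(h)}\,(1+O(m^{-1}))$. This proves part (i).

\subsection{The total number of particles}\label{subsec:total}
Take the rates \eqref{eq:example} and a constant real field $h$. All estimates below are uniform for $h$ in a compact set. The measure $\<\cdot\>=\<\cdot\>_h$ is invariant under the translations and the symmetries of the lattice. Put
\[
\rho_n(h)=\<\eta_0\>,\qquad \Gamma_n^h(x)=\<\eta_0;\eta_x\>\ \text{ for }x\neq0,\qquad \Gamma^h_n(0)=\Gamma^h_n(e_1).
\]

\begin{lemma}\label{lem:pair}
We have $\|\Gamma_n^h\|_\infty\le Cg_d(n)/n^2$. If $d=1$ and $h=I'(s)$, then $n\Gamma_n^h(1)\to\gamma_s(0)$, where $\gamma_s$ is an even continuous function satisfying \eqref{eq:kernel}.
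\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_n^h$, and let $\Delta_1$ be the discrete Laplacian with unit mesh. For $x\ne0$, apply \eqref{eq:tilted} to $\Phi=(\eta_0-\rho_n)(\eta_x-\rho_n)$. Here $L^H=n^2L^{\rm ex}+L^{{\rm r},h}$, where $L^{{\rm r},h}$ is the tilted Glauber generator. By the choice of $\Gamma(0)$,
\[
\<L^{\rm ex}\Phi\>=2\sum_{y\sim x,\,y\ne0}\big(\Gamma(y)-\Gamma(x)\big)=2\Delta_1\Gamma(x),\qquad \Delta_1\Gamma(0)=0.
\]
Therefore
\[
2n^2\Delta_1\Gamma(x)=-\<L^{{\rm r},h}\eta_0;\eta_x\>-\<\eta_0;L^{{\rm r},h}\eta_x\>-\<\Phi\mathcal V\> .
\]
The first two terms on the right are summable over $x$, uniformly in $n$, by Lemma \ref{lem:correlations}. Since $\<\mathcal V\>=0$, the quantity $\<\Phi\mathcal V\>$ is the derivative in $H'(x)$, at $H'=0$, of $\<\eta_0;\mathcal V\>_{h+H'}$, with $\mathcal V$ kept fixed. This function of $H'$ is holomorphic and bounded for $\|H'\|_\infty\le1/2$, again by Lemma \ref{lem:correlations}. So the third term is summable by Lemma \ref{lem:polydisc}. We have shown that
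\[
\|\Delta_1\Gamma\|_{\ell^1}\le Cn^{-2},\qquad\text{and also}\qquad \|\Gamma\|_{\ell^1}\le C .
\]
The reciprocals of the nonzero eigenvalues of $-\Delta_1$ on $\T_n^d$ have sum $O(n^dg_d(n))$. Fourier inversion then gives
\[
\|\Gamma\|_\infty\le n^{-d}\|\Gamma\|_{\ell^1}+Cg_d(n)\|\Delta_1\Gamma\|_{\ell^1}\le Cg_d(n)/n^2 .
\]

If $d=1$, we also have $|\Gamma(x+1)-\Gamma(x)|\le\|\Delta_1\Gamma\|_{\ell^1}\le Cn^{-2}$. So the linear interpolations of $x/n\mapsto n\Gamma(x)$ are even, uniformly bounded and uniformly Lipschitz. Moreover,
\[
\Lambda_n''(h)[J,J]=\frac{\chi(\rho_n)}n\sum_xJ(\tfrac xn)^2+\frac1{n^2}\sum_{x\ne y}n\Gamma(x-y)J(\tfrac xn)J(\tfrac yn).
\]
By Theorem \ref{thm:pressure}, the left-hand side converges to $\Lambda''(h)[J,J]$, and $\rho_n(h)\to s$ by \eqref{eq:HJ}. Every uniform limit point of the interpolations thus satisfies \eqref{eq:kernel}. That identity determines an even continuous function, so the interpolations converge uniformly to $\gamma_s$.
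\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We have
\[
I''(\theta)=\frac{a}{\theta(a+\lambda\theta)}+\frac1{1-\theta}>0,
\]
so $I'$ is a bijection from $(0,1)$ to $\R$. Denote its inverse by $\theta(h)$. The mean creation rate per site under $\<\cdot\>_h$ is $B(\rho_n)-\lambda\Gamma_n^h(e_1)$, and the mean annihilation rate is $b\rho_n$. The identity $\<\mathcal V\>=0$, divided by $e^h-1$, becomes
\[
be^{-h}\rho_n(h)-B(\rho_n(h))=-\lambda\Gamma_n^h(e_1).
\]
It holds at $h=0$ by continuity. The polynomial $\rho\mapsto be^{-h}\rho-B(\rho)$ has the single root $\theta(h)$ in $[0,1]$, where its derivative equals $B\,I''>0$. By Lemma \ref{lem:pair},
\begin{equation}\label{eq:density}
\rho_n(h)=\theta(h)-\frac{\lambda\,\Gamma_n^h(e_1)}{B(\theta(h))\,I''(\theta(h))}+O\big(n^{-4}g_d(n)^2\big).
\end{equation}

Take $A=\T_n^d$, so that $K(h)=n^d\Lambda_n(h)$ and $K'(h)=n^d\rho_n(h)$. Integrate \eqref{eq:density} and change variables by $h=I'(s)$. This gives
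\begin{equation}\label{eq:K}
K(h)=n^d\Lambda(h)-\lambda n^d\int_{\rho_*}^{\theta(h)}\frac{\Gamma_n^{I'(s)}(e_1)}{B(s)}\,ds+O\big(n^{d-4}g_d(n)^2\big),
\end{equation}
where $\Lambda(h)=\int_0^h\theta(h')\,dh'$ has Legendre transform $I$.

Let $h_n$ solve $K'(h_n)=k=n^d\theta$. It minimizes $K(h)-hk$ and stays in a compact set. For $d\ge2$, Lemma \ref{lem:pair} and \eqref{eq:K} give
\[
K(h_n)-h_nk=-n^dI(\theta)+O\big(n^{d-2}g_d(n)\big).
\]
Since $\log K''(h_n)=O(\log n)$, the claim follows from part (i).

For $d=1$, \eqref{eq:density} gives $h_n=I'(\theta)+O(n^{-1})$. Hence $n\Lambda(h_n)-h_nk=-nI(\theta)+O(n^{-1})$. By Lemma \ref{lem:pair} and dominated convergence, the second term in \eqref{eq:K}, evaluated at $h_n$, equals
\[
-\lambda\int_{\rho_*}^\theta\frac{\gamma_s(0)}{B(s)}\,ds+o(1),
\]
uniformly in $\theta$. Finally, $\Lambda_n''\to\Lambda''$ locally uniformly on constant fields, by Vitali's theorem, so $K''(h_n)=(1+o(1))\,n/I''(\theta)$. Inserting these three estimates in part (i) completes the proof.
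\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} G.~Basile and G.~Jona-Lasinio. Equilibrium states with macroscopic correlations. \emph{Internat. J. Modern Phys. B}, 18:479--485, 2004.

\bibitem{MFT} L.~Bertini, A.~De~Sole, D.~Gabrielli, G.~Jona-Lasinio, and C.~Landim. Macroscopic fluctuation theory. \emph{Rev. Mod. Phys.}, 87:593--636, 2015.

\bibitem{BE} R.~A. Blythe and M.~R. Evans. Lee--Yang zeros and phase transitions in nonequilibrium steady states. \emph{Phys. Rev. Lett.}, 89:080601, 2002.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22:521--567, 2009.

\bibitem{CLT} L.~Cardoso, C.~Landim, and K.~Tsunoda. Critical stationary fluctuations in reaction--diffusion processes. arXiv:2603.09039, 2026.

\bibitem{DL} B.~Dagallier and C.~Landim. Critical dynamical fluctuations in reaction-diffusion processes. arXiv:2505.20008, 2025.

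\bibitem{DFL} A.~De~Masi, P.~A. Ferrari, and J.~L. Lebowitz. Reaction-diffusion equations for interacting particle systems. \emph{J. Stat. Phys.}, 44:589--644, 1986.

\bibitem{DLS} B.~Derrida, J.~L. Lebowitz, and E.~R. Speer. Large deviation of the density profile in the steady state of the open symmetric simple exclusion process. \emph{J. Stat. Phys.}, 107:599--634, 2002.

\bibitem{DJS} H.~D\"oring, S.~Jansen, and K.~Schubert. The method of cumulants for the normal approximation. \emph{Probab. Surv.}, 19:185--270, 2022.

\bibitem{FLT} J.~Farfan, C.~Landim, and K.~Tsunoda. Static large deviations for a reaction--diffusion model. \emph{Probab. Theory Related Fields}, 174:49--101, 2019.

\bibitem{FT} R.~Fern\'andez and A.~Toom. Non-Gibbsianness of the invariant measures of non-reversible cellular automata with totally asymmetric noise. arXiv:math-ph/0101014, 2001.

\bibitem{GJMM} P.~Gon\c{c}alves, M.~Jara, R.~Marinho, and O.~Menezes. CLT for NESS of a reaction-diffusion model. \emph{Probab. Theory Related Fields}, 2024.

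\bibitem{JLV} G.~Jona-Lasinio, C.~Landim, and M.~E. Vares. Large deviations for a reaction diffusion model. \emph{Probab. Theory Related Fields}, 97:339--361, 1993.

\bibitem{KL} C.~Kipnis and C.~Landim. \emph{Scaling limits of interacting particle systems}. Springer, 1999.

\bibitem{Koz} O.~K. Kozlov. Gibbs description of a system of random variables. \emph{Problems Inform. Transmission}, 10:258--265, 1974.

\bibitem{LT} C.~Landim and K.~Tsunoda. Hydrostatics and dynamical large deviations for a reaction-diffusion model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:51--74, 2018.

\bibitem{LMS} J.~L. Lebowitz, C.~Maes, and E.~R. Speer. Statistical mechanics of probabilistic cellular automata. \emph{J. Stat. Phys.}, 59:117--170, 1990.

\bibitem{LPRS} J.~L. Lebowitz, B.~Pittel, D.~Ruelle, and E.~R. Speer. Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. \emph{J. Combin. Theory Ser. A}, 141:147--183, 2016.

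\bibitem{Lig} T.~M. Liggett. \emph{Interacting particle systems}. Springer, 1985.

\bibitem{Lig09} T.~M. Liggett. Distributional limits for the symmetric exclusion process. \emph{Stochastic Process. Appl.}, 119:1--15, 2009.

\bibitem{MN} C.~Maes and K.~Neto\v{c}n\'y. Spacetime expansions for weakly interacting particle systems. \emph{J. Phys. A}, 35:3053--3077, 2002.

\bibitem{Rugh} H.~H. Rugh. Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory. \emph{Ann. of Math.}, 171:1707--1752, 2010.

\bibitem{SS} L.~Saulis and V.~A. Statulevi\v{c}ius. \emph{Limit theorems for large deviations}. Kluwer, 1991.

\bibitem{LY} C.~N. Yang and T.~D. Lee. Statistical theory of equations of state and phase transitions. I. Theory of condensation. \emph{Phys. Rev.}, 87:404--409, 1952.

\bibitem{Zhao} L.~Zhao. Moderate deviation principles for a reaction diffusion model in non-equilibrium. arXiv preprint, August 2024.

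\bibitem{Zhao26} L.~Zhao. Nonequilibrium fluctuations and moderate deviations for the occupation time of the SSEP with Glauber dynamics. arXiv:2604.10509, 2026.

\end{thebibliography}
\end{document}
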